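\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[From three hexagons to a 5-chromatic unit-distance graph]{From three hexagons to a 5-chromatic\\unit-distance graph, without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heule and Przybocki showed by computer that some unit-distance graph with 449 vertices and 2198 edges is 5-chromatic. We give a short, computer-free proof of the qualitative part of their theorem, that a finite 5-chromatic unit-distance graph exists. We do not recover their vertex and edge counts, or any explicit bound on the size of the graph. The proof combines a configuration of three hexagons with a direct argument that radial positive definite functions on the plane are continuous away from the origin.
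\end{abstract}

\maketitle

\section{Introduction}

Why do four colors not suffice for the plane? Call a coloring of $\R^2$ \emph{proper} if points at distance 1 always get different colors, and write $\chi(\R^2)$ for the least number of colors in a proper coloring. A \emph{unit-distance graph} has points of the plane as its vertices, and all of its edges have length 1. In 1981, Falconer~\cite{falconer} ruled out proper 4-colorings with measurable color classes. Arbitrary 4-colorings were ruled out in 2018 by de Grey~\cite{degrey}, using a unit-distance graph with 1581 vertices, and Exoo and Ismailescu~\cite{exoo} gave a second construction. The number of vertices was lowered to 553 by Heule~\cite{heule} and to 509 by Parts~\cite{parts509}. Most recently, Heule and Przybocki~\cite{hp}, starting from work of Haugland~\cite{haugland}, obtained a 5-chromatic unit-distance graph with 449 vertices and 2198 edges.

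Each of these graphs was verified by computer; for the last one, the SAT solver went through about 73 million conflicts. We know of two proofs of $\chi(\R^2)\ge5$ that need no computer. The first, by Parts~\cite{partshuman}, asks the reader to check nine coloring trees with 787 non-root nodes in total. The second is OpenAI's proof of the stronger bound $\chi(\R^2)\ge6$~\cite{openai}. It passes from arbitrary to measurable colorings by means of a rigidity theorem, which is proved using Furstenberg--Zimmer structure theory and a transfinite induction. Davies~\cite{davies} makes such a passage in dimensions at least 4 by other methods.

We give a proof of the following that needs neither coloring trees nor structure theory.

\begin{theorem}\label{thm:main}
The plane has no proper 4-coloring. Consequently, some finite unit-distance graph has chromatic number exactly 5.
\end{theorem}

\emph{This falls short of the theorem of Heule and Przybocki.} Theorem~\ref{thm:main} is their statement without the numbers 449 and 2198, and in that form it is due to de Grey. Our graph comes from compactness, and we do not bound its size. As far as we know, the computation in~\cite{hp} remains the only proof that 449 vertices suffice. What we simplify is the proof that a 5-chromatic unit-distance graph exists at all.

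The closest earlier work is~\cite{openai}, whose outline we share: average the coloring over isometries, show that its correlations are automatically regular, and use the decay of the Fourier transform of the circle. Our regularity statement, Proposition~\ref{prop:cont}, is a counterpart for the real plane of the rigidity theorem proved there for the algebraic plane (see also \cite[Lemma~13]{hhl}). For measurable functions, it is a theorem of Crum~\cite{crum}. Our contributions are its short proof, by Pythagoras' theorem and Chebyshev polynomials, and a deduction of Theorem~\ref{thm:main} that never constructs a measurable coloring. Other borrowed ideas are credited where they appear.

\section{Ruling out four colors}

We regard the plane as $\C$ and suppose, for a contradiction, that it has a proper 4-coloring. The argument has four steps. We first show that a fixed set of at most 18 unit vectors always receives three colors. Averaging turns this into an inequality for the probability $p(r)$ that two points at distance $r$ have the same color. We then prove that $p$ is continuous for $r>0$. This lets us apply Fourier analysis to the inequality and get $1-p(\varepsilon)=O(\varepsilon^2)$, which is too small for the color to change along a unit segment.

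We use the following classical facts, and none of the results quoted in the introduction.
\begin{itemize}
\item \emph{Compactness}~\cite{compactness}. A graph is 4-colorable if all of its finite subgraphs are.
\item \emph{Invariant means}~\cite{vonneumann}. Every solvable group has an invariant mean: a positive linear functional on the space of all bounded real functions on the group that sends $1$ to $1$ and is invariant under right translations.
\item \emph{Bochner's theorem}~\cite[Sections 3.3 and 4.2]{folland}. Let $\varphi$ be a bounded measurable function on $\R^2$ with $\iint\varphi(x-y)\psi(x)\overline{\psi(y)}\,dx\,dy\ge0$ for all continuous compactly supported $\psi$. Then there is a finite positive Borel measure $\nu$ with $\varphi(x)=\int e^{i\xi\cdot x}\,d\nu(\xi)$ for almost every $x$.
\item \emph{Bessel decay}. The function $J_0(t)=\frac1{2\pi}\int_0^{2\pi}e^{it\cos\theta}\,d\theta$ is real, satisfies $|J_0|\le1$, and tends to $0$ as $t\to\infty$.
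\end{itemize}

\subsection{Three hexagons}

Let $\omega=e^{2\pi i/3}$ and $z=1/(\omega-1)$. Then $\Delta=\{z,\omega z,\omega^2z\}$ is a unit triangle, that is, an equilateral triangle of side 1. Since $|z|<2$, we can fix unit vectors $a$ and $b$ with sum $z$. Thus,
\begin{equation}\label{eq:z}
z=a+b,\qquad \omega z=\omega a+\omega b=a+b+1.
\end{equation}
Let
\[
N=\bigl\{\pm\omega^ju : j\in\{0,1,2\},\ u\in\{1,a,b\}\bigr\}.
\]
This is the vertex set of three regular hexagons inscribed in the unit circle, so $|N|\le18$. The next lemma is a form of the ``bichromatic origin'' obstruction from the Polymath16 project~\cite{polymath}; see Frankl, Hubai, and P\'alv\"olgyi~\cite{fhp}.

\begin{lemma}\label{lem:hex}
In a proper 4-coloring of the plane, each of the three colors other than that of the origin appears on $N$.
\end{lemma}

\begin{proof}
The color of the origin does not appear on $N$, so if the lemma fails, then $N$ has only two colors, say red and blue. These alternate around each hexagon. Hence, on $N$, multiplication by $\omega$ preserves the colors and multiplication by $-1$ swaps them. Call a point \emph{pale} if it is neither red nor blue. No unit triangle has three pale vertices. Also, if $u,v\in N$ have different colors, then $u+v$ is pale, because it is at distance 1 from both.

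If $a$ and $b$ had different colors, then all three points $\omega^ja+\omega^jb$ of $\Delta$ would be pale. So we may assume that $a$ and $b$ are red, and then no point of $\Delta$ is red. Using \eqref{eq:z}, consider the three points
\[
\begin{array}{llll}
z,\quad & z-\omega a=\omega b+(-1),\quad & z-a-\omega a=b+(-\omega a)\quad & \text{if the point $1$ is red},\\[3pt]
\omega z, & \omega z-a=b+1, & \omega z-a-\omega a=\omega b+(-a)\quad & \text{if the point $1$ is blue}.
\end{array}
\]
In either case they form a unit triangle, since $|a|=|\omega a|=|a+\omega a|=1$. The second and third points are pale, each being the sum of a red and a blue point of $N$. So the first point is not pale, and since it lies in $\Delta$, it is blue. The same reasoning applies after multiplying the three points by $\omega$ or by $\omega^2$. Therefore all of $\Delta$ is blue, a contradiction.
\end{proof}

\subsection{Averaging}

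We use the probabilistic formulation of the problem from Polymath16~\cite{polymath}. Let $c\colon\C\to\{1,2,3,4\}$ be a proper coloring. The group $\Gamma$ of maps $x\mapsto ux+v$ with $|u|=1$ is solvable, so it has an invariant mean $M$. Define $p\colon[0,\infty)\to[0,1]$ by
\[
p(|x-y|)=M\bigl(\gamma\mapsto\mathbf 1[c(\gamma x)=c(\gamma y)]\bigr).
\]
The right side depends only on $|x-y|$, because $M$ is invariant and $\Gamma$ is transitive on ordered pairs of points at a given distance.

Each $c\circ\gamma$ is a proper coloring, so $p(1)=0$. Moreover, it gives different colors to some two consecutive points among $0,\frac1n,\frac2n,\dots,1$. Applying $M$, we get
\begin{equation}\label{eq:lower}
1\le n\bigl(1-p(1/n)\bigr)\qquad\text{for all integers }n\ge1.
\end{equation}
By Lemma~\ref{lem:hex}, if $c\circ\gamma$ gives a point $h$ a different color from $0$, then it gives $h$ the same color as some point of $N$. Hence
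\begin{equation}\label{eq:upper}
1-p(|h|)\le\sum_{u\in N}p(|u-h|)\qquad\text{for all }h\in\C.
\end{equation}

Finally, let $e_1,\dots,e_4$ be the standard basis of $\R^4$, and put $g_x(\gamma)=e_{c(\gamma x)}$. The bounded functions $\Gamma\to\R^4$ carry the positive semidefinite form $\ip{g}{g'}=M(g\cdot g')$. After dividing by the null vectors and completing, the $g_x$ are unit vectors in a real Hilbert space $H$, and
\begin{equation}\label{eq:gram}
\ip{g_x}{g_y}=p(|x-y|)\qquad\text{for all }x,y\in\C.
\end{equation}

\subsection{Continuity}

So far, we do not even know that $p$ is measurable.

\begin{proposition}\label{prop:cont}
Let $p\colon[0,\infty)\to\R$ be any function that satisfies \eqref{eq:gram} for some unit vectors $g_x$ in a real Hilbert space $H$. Then $p$ is continuous on $(0,\infty)$.
\end{proposition}

We work with squared distances and write $F(s)=p(\sqrt s)$. Two perpendicular lines will show that $F$ has the same averages along polynomials as a continuous function. Two concentric circles will then bound $|p(\rho)-p(r)|$ in terms of such averages.

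\subsubsection{Polynomial averages.}
Fix an invariant mean $m$ on $\R/\Z$. For any bounded $\varphi\colon\R\to\R$ with bounded support, put
\[
\int^*\varphi(t)\,dt=m\Bigl(t+\Z\mapsto\sum_{k\in\Z}\varphi(t+k)\Bigr).
\]
This functional is linear, positive, and translation invariant. It gives $[0,1)$ mass 1, and therefore gives every bounded interval its length.

Throughout, $I$ denotes a compact interval of length $|I|>0$, and $\E_I\varphi=|I|^{-1}\int^*\mathbf 1_I(t)\varphi(t)\,dt$ is the average over $t\in I$. If $\varphi$ is bounded and takes values in a real Hilbert space, we define the vector $\E_I\varphi$ by requiring $\ip{\E_I\varphi}{w}=\E_I\ip{\varphi}{w}$ for all $w$. Then $\E_I$ commutes with bounded linear operators, and
\begin{equation}\label{eq:avg}
\|\E_I\varphi\|^2\le\E_I\|\varphi\|^2,
\qquad
\|\E_I\varphi(t+h)-\E_I\varphi(t)\|\le\frac{2|h|}{|I|}\sup_{\R}\|\varphi\|.
\end{equation}
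The first inequality follows by expanding $\E_I\|\varphi-\E_I\varphi\|^2\ge0$. The second holds because $I$ and $I+h$ differ in intervals of total length at most $2|h|$.

Now let $(U_s)_{s\in\R}$ be orthogonal operators on a real Hilbert space $K$ with $U_{s+s'}=U_sU_{s'}$. No regularity in $s$ is assumed. The set
\[
K_c=\{v\in K:\|U_sv-v\|\to0\text{ as }s\to0\}
\]
is a closed subspace invariant under every $U_s$, and hence so is $K_c^\perp$. The integral $\int^*$ and the linear case of the next lemma follow the line-average argument of~\cite[Section~2]{openai}. The inductive step is van der Corput's differencing trick in Hilbert space, as in~\cite{bergelson}.

\begin{lemma}\label{lem:vdc}
If $v\in K_c^\perp$, then $\E_I\,U_{P(t)}v=0$ for every $I$ and every nonconstant real polynomial $P$.
\end{lemma}

\begin{proof}
Let $w=\E_I\,U_{P(t)}v$, and note that $w\in K_c^\perp$. We use induction on $d=\deg P$. If $P(t)=\lambda t+\mu$, then $U_sw=\E_I\,U_{P(t+s/\lambda)}v$, which tends to $w$ as $s\to0$ by \eqref{eq:avg}. Thus $w\in K_c$, and so $w=0$.

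Let $d\ge2$. For $n\ge1$ and $h\ne0$, put $w_h=\E_I\,\frac1n\sum_{j=1}^nU_{P(t+jh)}v$. If $j\ne k$, then the polynomial $P(t+jh)-P(t+kh)$ has degree exactly $d-1$. By \eqref{eq:avg} and the inductive hypothesis,
\[
\|w_h\|^2\le\frac1{n^2}\sum_{j,k=1}^n\E_I\ip{U_{P(t+jh)-P(t+kh)}v}{v}=\frac{\|v\|^2}{n}.
\]
For fixed $n$, \eqref{eq:avg} also shows that $w_h\to w$ as $h\to0$. So $\|w\|^2\le\|v\|^2/n$ for every $n$, and $w=0$.
\end{proof}

\subsubsection{Perpendicular lines.}
We apply Lemma~\ref{lem:vdc} to operators that shift the squared distance.

\begin{lemma}\label{lem:smooth}
For any $0<\delta<L$, there is a bounded, uniformly continuous function $\widetilde F\colon\R\to\R$ such that
\[
\E_I\,F(P(t))=\E_I\,\widetilde F(P(t))
\]
for every $I$ and every nonconstant real polynomial $P$ with $P(I)\subseteq[\delta,L]$.
\end{lemma}

\begin{proof}
Give the bounded functions $\R\to H$ of bounded support the form $\ip{\alpha}{\beta}=\int^*\ip{\alpha(t)}{\beta(t)}\,dt$. Let $K$ be the Hilbert space obtained by dividing by the null vectors and completing. The shifts $(U_s\alpha)(t)=\alpha(t-s)$ induce orthogonal operators on $K$. Define
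\[
\alpha(t)=g_{\sqrt{-t}}\quad\text{for }-L\le t\le0,
\qquad
\beta(t)=\delta^{-1}g_{i\sqrt t}\quad\text{for }0\le t\le\delta,
\]
and let both functions vanish elsewhere. For $0\le t\le\delta\le s\le L$, the points $\sqrt{s-t}$ and $i\sqrt t$ are at distance $\sqrt s$ by Pythagoras' theorem. So \eqref{eq:gram} gives $\ip{\alpha(t-s)}{\beta(t)}=F(s)/\delta$, and therefore
\[
F(s)=\ip{U_s\alpha}{\beta}\qquad\text{for all }s\in[\delta,L].
\]
Write $\alpha=\alpha_c+v$ with $\alpha_c\in K_c$ and $v\in K_c^\perp$, and set $\widetilde F(s)=\ip{U_s\alpha_c}{\beta}$. This function is bounded, and it is uniformly continuous because $|\widetilde F(s+h)-\widetilde F(s)|\le\|U_h\alpha_c-\alpha_c\|\,\|\beta\|$. On $[\delta,L]$ we have $F(s)-\widetilde F(s)=\ip{U_sv}{\beta}$, so Lemma~\ref{lem:vdc} gives the equality of averages.
\end{proof}

\subsubsection{Concentric circles.}
Recall that $\cos k\theta=T_k(\cos\theta)$, where the Chebyshev polynomial $T_k$ has degree $k$.

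\begin{proof}[Proof of Proposition~\ref{prop:cont}]
Fix $r>0$ and $n\ge2$. Let $\theta$ range over $[\frac{\pi}{2n},\frac\pi n]$, so that $t=\cos\theta$ ranges over an interval $I$. For distinct $j,k\in\{1,\dots,n\}$, the polynomial $d_{jk}(t)=2-2T_{|j-k|}(t)$ is nonconstant, and it is positive on $I$. For all $\rho,\rho'\in[r/2,2r]$, the squared distance
\[
|\rho e^{ij\theta}-\rho'e^{ik\theta}|^2=(\rho-\rho')^2+\rho\rho'\,d_{jk}(t)
\]
is thus a nonconstant polynomial in $t$. All of these polynomials map $I$ into one interval $[\delta,L]$, where $0<\delta<L$ depend only on $r$ and $n$. Let $\widetilde F$ be given by Lemma~\ref{lem:smooth} for this interval.

For $\rho\in[r/2,2r]$ and $t\in I$, consider the vector
\[
V=\frac1n\sum_{j=1}^n\bigl(g_{\rho e^{ij\theta}}-g_{re^{ij\theta}}\bigr).
\]
By \eqref{eq:gram}, its inner product with the unit vector $g_0$ is $p(\rho)-p(r)$. Expanding $\|V\|^2$, and bounding each of the $n$ diagonal terms by $4/n^2$, we get
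\[
|p(\rho)-p(r)|^2\le\|V\|^2\le\frac4n+\frac1{n^2}\sum_{j\ne k}
\Bigl[F(\rho^2d_{jk})+F(r^2d_{jk})-2F\bigl((\rho-r)^2+\rho r\,d_{jk}\bigr)\Bigr],
\]
where $d_{jk}=d_{jk}(t)$. The left side does not depend on $t$. We may therefore apply $\E_I$ to the right side, and then replace $F$ by $\widetilde F$. After this replacement, each bracket tends to $0$ uniformly on $I$ as $\rho\to r$. Hence
\[
\limsup_{\rho\to r}|p(\rho)-p(r)|^2\le\frac4n.
\]
Since $n$ was arbitrary, $p$ is continuous at $r$.
\end{proof}

\subsection{The contradiction}

We return to the function $p$ defined by the coloring. For continuous compactly supported $\psi$, the function $p(|x-y|)\psi(x)\overline{\psi(y)}$ is bounded, and it is continuous off the diagonal $x=y$ by Proposition~\ref{prop:cont}. So it is Riemann integrable. Its Riemann sums over $x,y\in\frac1k\Z^2$ are nonnegative by \eqref{eq:gram}, and hence so is its integral. Bochner's theorem now gives a finite positive measure $\nu$ on $\R^2$ with
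\begin{equation}\label{eq:bochner}
p(|x|)=\int\cos(\xi\cdot x)\,d\nu(\xi)\qquad\text{for all }x\ne0.
\end{equation}
Here we took real parts, and equality holds at every $x\ne0$ because both sides are continuous there. Letting $x\to0$ shows that $\nu(\R^2)\le1$. Writing $\xi=(\xi_1,\xi_2)$, we deduce that for $\varepsilon>0$,
\begin{equation}\label{eq:energy}
\int(1-\cos\varepsilon\xi_1)\,d\nu(\xi)\le1-p(\varepsilon).
\end{equation}

For $0\le\varepsilon<1$, \eqref{eq:bochner} and Fubini's theorem give
\[
A(\varepsilon):=\frac1{2\pi}\int_0^{2\pi}p(|e^{i\theta}-\varepsilon|)\,d\theta=\int J_0(|\xi|)\cos(\varepsilon\xi_1)\,d\nu(\xi).
\]
Note that $A(0)=p(1)=0$. Now let $0<\varepsilon<1$, and average \eqref{eq:upper} over the circle $|h|=\varepsilon$. Each term on the right has average $A(\varepsilon)\ge0$, so
\[
1-p(\varepsilon)\le18\bigl(A(\varepsilon)-A(0)\bigr)\le18\int\bigl|J_0(|\xi|)\bigr|\,(1-\cos\varepsilon\xi_1)\,d\nu(\xi).
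\]
Choose $R$ such that $|J_0(t)|\le1/36$ for all $t\ge R$. Where $|\xi|\le R$, the last integrand is at most $R^2\varepsilon^2/2$. Where $|\xi|>R$, we use the bound on $J_0$ together with \eqref{eq:energy}. This yields
\[
1-p(\varepsilon)\le9R^2\varepsilon^2+\tfrac12\bigl(1-p(\varepsilon)\bigr),
\qquad\text{that is,}\qquad
1-p(\varepsilon)\le18R^2\varepsilon^2.
\]
Taking $\varepsilon=1/n$ and using \eqref{eq:lower}, we get $n\le18R^2$ for every integer $n\ge2$, which is absurd. So the plane has no proper 4-coloring.

By compactness, some finite unit-distance graph is not 4-colorable. Take one with as few vertices as possible. Deleting a vertex leaves a 4-colorable graph, and that vertex can then be given a fifth color. The chromatic number of this graph is therefore exactly 5, which completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
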